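\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Ha{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\cv}{\operatorname{cv}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The exact regularity of the volume of parallel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $d\geq 2$, the linear space spanned by the volume functions of compact subsets of $\R^d$ on a bounded interval of radii. The description rests on a new estimate: away from the critical values of the distance function, the third derivative of the volume function is a measure, and its size is controlled by the critical function. It follows that for $d\leq 3$ the surface area of the parallel sets of any compact set is twice differentiable at almost every radius. For $d\geq 4$, in contrast, every Kneser function is a difference of two volume functions. We also find all possible singular parts of the second derivative, which answers a question of Rataj and Winter.
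\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\R^d$, $d\geq 2$, be nonempty and compact. For $r>0$ we write
\[
A_r:=\{x\in\R^d:\dist(x,A)<r\},\qquad V_A(r):=\lambda_d(A_r),\qquad S_A(r):=\Ha^{d-1}(\partial A_r).
\]
The basic fact about the \emph{volume function} $V_A$ is an inequality of Kneser \cite{Kn51}. In the form given to it by Stach\'o \cite{St76}, it says that $f=V_A$ can be written as
\begin{equation}\label{eq:kneser}
f(r)=f(0+)+\int_0^r t^{d-1}\alpha(t)\,dt\quad\text{with $\alpha\geq 0$ nonincreasing.}
\end{equation}
Functions of this form are called \emph{Kneser functions}. In particular, the distributional derivative $V_A''$ is a measure, and $V_A$ is differentiable outside a countable set $N_A$. The surface area $S_A(r)$ is the mean of the two one-sided derivatives of $V_A$ at $r$, see \cite{St76} and \cite[Corollary~2.4]{RW10}. Geometric formulas for these derivatives are given in \cite{HLW04,HS22}.

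Rataj and Winter \cite{RW25} showed that in the plane \eqref{eq:kneser} is not the only restriction. Building on \cite{RZ20}, they characterized the possible sets $N_A$ for $d=2$ by a gap sum condition, and they asked for a characterization when $d\geq 3$. The set $N_A$ records only the positions of the atoms of $V_A''$. Here we address the underlying question: \emph{exactly how regular are volume functions?} These functions also obey nonlinear constraints, such as the isoperimetric inequality, so we make the question precise by asking for the linear space which they span. We determine this space in all dimensions.

The answer involves the third derivative. Put $u:=\dist(\cdot,A)$ and, for $x\notin A$,
\[
\partial u(x):=\conv\Big\{\frac{x-a}{u(x)}:a\in A,\ |x-a|=u(x)\Big\},\qquad \theta(x):=\min_{p\in\partial u(x)}|p|.
\]
The \emph{critical function} of $A$, introduced in \cite{CCL09}, is
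\[
\chi_A(r):=\min\{\theta(x):u(x)=r\},\quad r>0.
\]
It is lower semicontinuous. Its zeros form the set $\cv(A)$ of \emph{critical values}, and all other $r>0$ are \emph{regular values}.

\begin{thm}\label{thm:third}
For every nonempty compact set $A\subset\R^d$, the distribution $V_A'''$ is a signed Radon measure on $(0,\infty)\setminus\cv(A)$. Moreover, with a constant $C$ depending only on $d$,
\begin{equation}\label{eq:third}
\int_{(0,R)\setminus\cv(A)} r^2\chi_A(r)^2\,|V_A'''|(dr)\leq C\,\lambda_d(A_{2R}\setminus A),\qquad R>0.
\end{equation}
\end{thm}

At regular values the parallel sets are known to have curvature measures \cite{Fu85}, and these are stable under perturbation \cite{CCLT09}. But the corners of $\partial A_r$ enter $V_A''$ and the total mean curvature with different weights, and $V_A''$ may jump at regular values. We are not aware of an earlier general result on $V_A'''$.

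To state the main result we need a notion of smallness for sets of radii. Throughout, $n:=d-1$. Let $\cD$ be the family of dyadic subintervals of $[1,2]$. They are closed on the left and open on the right, except that the last interval of each generation contains the point $2$. For compact $F\subset[1,2]$ let
\begin{equation}\label{eq:gamma}
\gamma_n(F):=\sup_\nu\sum_{I\in\cD}|I|^{1/2}\,\nu(I)^{1-1/n},
\end{equation}
where $\nu$ runs through the Borel probability measures on $F$. We use the conventions $0^0=0$ and $\gamma_n(\emptyset)=0$. Such sums are familiar from the theory of majorizing measures, cf.\ \cite{Ta90}. We call a compact set $K\subset[0,1]$ \emph{$d$-thin} if
\[
\sum_{j\geq 1}2^{-jd}\,\gamma_n(K_j)^n<\infty,\qquad\text{where } K_j:=2^jK\cap[1,2].
\]
For $d=2$ this is the gap sum condition of \cite{RW25,RZ20}. For $d=3$ it implies $\lambda_1(K)=0$, and it holds if $K$ has upper Minkowski dimension less than $1$. For $d\geq 4$ it always holds (see Lemma~\ref{lem:thin} and Example~\ref{ex:thin}). By scaling, it is enough to consider radii in $(0,1)$.

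\begin{thm}\label{thm:main}
Let $d\geq 2$ and let $f:(0,1)\to\R$ be continuous. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item There are nonempty compact sets $A,B\subset\R^d$ with $f=V_A-V_B$ on $(0,1)$.
\item $f''$ is a signed Radon measure on $(0,1)$, there is a $d$-thin set $K\supset\{0,1\}$ such that $f'''$ is a signed Radon measure on $(0,1)\setminus K$, and
\[
\int_{(0,1)}r\,|f''|(dr)+\int_{(0,1)\setminus K}r\,\dist(r,K)\,|f'''|(dr)<\infty.
\]
\end{enumerate}
Every volume function satisfies {\rm (ii)}. Hence {\rm (ii)} describes the linear span of the volume functions on $(0,1)$.
\end{thm}

The behaviour changes sharply between dimensions three and four. We call a function \emph{twice differentiable} at a point if it has a second order Taylor expansion there.

\begin{cor}\label{cor:dich}
\begin{enumerate}[\rm (i)]
\item If $d\leq 3$, then $S_A$ is twice differentiable at almost every $r>0$, for every nonempty compact set $A\subset\R^d$.
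\item If $d\geq 4$, then every Kneser function agrees on $(0,1)$ with a difference of two volume functions. Moreover, there is a compact set $A\subset\R^d$ such that $S_A$ is twice differentiable at no point of $(0,1)$.
\end{enumerate}
\end{cor}

Thus, from dimension four on, Kneser's inequality accounts for every linear regularity property of volume functions. For the singular part of $V_A''$ one does not need differences.

\begin{thm}\label{thm:sing}
Let $\mu$ be a positive Radon measure on $(0,1)$, singular with respect to $\lambda_1$. Then $-\mu$ is the singular part of $V_A''$ for some compact set $A\subset\R^d$ if and only if $\int r\,\mu(dr)<\infty$ and the closure of $\spt\mu$ is $d$-thin. In particular, a countable set $N\subset(0,1)$ is of the form $N_A$ if and only if $\overline N$ is $d$-thin.
\end{thm}

The last assertion answers the question in \cite{RW25}. We do not describe the set of volume functions itself; this nonlinear problem remains open.

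Theorem~\ref{thm:third} is proved in Sections~\ref{s:crit} and~\ref{s:third}, and the necessity part of Theorem~\ref{thm:main} in Section~\ref{s:nec}. For the converse, we represent $f''$ exactly by value distributions of semiconcave functions of $n$ variables (Section~\ref{s:semi}), and then turn these functions into holes in a large ball (Section~\ref{s:main}). The remaining statements are derived in Section~\ref{s:cons}. The letters $c,C$ denote positive constants which depend only on $d$, unless stated otherwise.

\section{Almost critical points}\label{s:crit}

Fix a nonempty compact set $A\subset\R^d$. The set-valued map $\partial u$ is upper semicontinuous on $\R^d\setminus A$, and $\partial u(x)=\{\nabla u(x)\}$ wherever $u$ is differentiable. If $a$ is a nearest point to $x$, then $u(y)\leq|y-a|\leq(|y-a|^2+u(x)^2)/(2u(x))$. Expanding and taking convex combinations gives
\begin{equation}\label{eq:semi}
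u(y)\leq u(x)+\langle p,y-x\rangle+\frac{|y-x|^2}{2u(x)},\qquad p\in\partial u(x),\ y\in\R^d.
\end{equation}

Put $\eps:=1/100$. A \emph{cell} is a compact set $X$ with $\diam X\leq\eps$ and $1\leq u\leq 2$ on $X$. For $x,y$ in a cell, \eqref{eq:semi} applied at both points yields
\begin{align}
|u(x)-u(y)|&\leq\big(|x-y|+\theta(x)+\theta(y)\big)^2,\label{eq:ferry}\\
\langle p,x-y\rangle&\leq|x-y|\,\big(\theta(y)+|x-y|\big),\qquad p\in\partial u(x).\label{eq:mono}
\end{align}
For critical points, that is, points with $\theta=0$, inequality \eqref{eq:ferry} goes back to Ferry \cite{Fe76}. The fact that such points lie on finitely many Lipschitz graphs is also classical, cf.\ \cite{Fu85,RZ20}. We need a version which counts the almost critical points of all scales at once.

\begin{lem}\label{lem:pack}
Every cell $X$ has a subset $Z$ with the following properties.
\begin{enumerate}[\rm (a)]
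\item For each $x\in X$ there is $z\in Z$ with $|x-z|\leq 2\theta(z)$ and $\theta(z)/2\leq\theta(x)\leq2\theta(z)$.
\item $\sum_{z\in Z}\theta(z)^n\leq C$.
\item $Z$ is a union of at most $C$ classes. Each class admits an injective map $e$ onto a subset of $\R^n$ of diameter at most $1$ such that $|u(z)-u(z')|\leq C|e(z)-e(z')|^2$ for all $z,z'$ in the class.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\geq0$ let $Z_k$ be a maximal $2^{-k}$-separated subset of $\{x\in X:2^{-k-1}<\theta(x)\leq 2^{-k}\}$. Let $Z_\infty:=\{x\in X:\theta(x)=0\}$, and let $Z$ be the union of all these sets. Then (a) holds.

Let $p(z)$ be the shortest vector in $\partial u(z)$. It is a convex combination of unit vectors in $\partial u(z)$, and each of these has scalar product at least $\theta(z)^2$ with $p(z)$. Hence some unit vector $w(z)\in\partial u(z)$ satisfies $\langle w(z),p(z)\rangle=\theta(z)^2$.

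The sets $Z_k$ with $2^{-k}>\eps$ have at most one point, and we make each such point a class of its own. We sort the other points by the residue of $k$ modulo $5$, keeping $Z_\infty$ separate, and then by a point $w$ of a fixed finite $\eps$-net of the unit sphere with $|w(z)-w|\leq\eps$. Fix one of the resulting classes. Let $\pi$ be the orthogonal projection onto $w^\perp\cong\R^n$, and put
\[
e(z):=\pi\big(z-\eps p(z)\big).
\]
By \eqref{eq:mono} and the choice of $w(z)$, all $z,z'$ in the class satisfy
\begin{equation}\label{eq:flat}
|\langle w,z-z'\rangle|\leq3\eps|z-z'|,\qquad|\langle w,p(z)\rangle|\leq2\eps\,\theta(z).
\end{equation}
We claim that
\begin{equation}\label{eq:sep}
|e(z)-e(z')|\geq c\,\big(|z-z'|+\theta(z)+\theta(z')\big),\qquad z\neq z'.
\end{equation}
Assume $\theta(z')\leq\theta(z)$ and put $a:=|z-z'|$, $b:=\eps\theta(z)$. If $a\geq\theta(z)/10$, then $|e(z)-e(z')|\geq a/2-2b\geq a/4$, and \eqref{eq:sep} follows. Otherwise $z$ and $z'$ lie in different sets $Z_k$, so that $\theta(z')\leq\theta(z)/10$. Now \eqref{eq:mono} gives $\langle\eps p(z),z-z'\rangle\leq ab/5$, whence
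\[
|z-z'-\eps p(z)|^2\geq a^2+b^2-\tfrac25ab\geq\tfrac14(a+b)^2.
\]
Together with \eqref{eq:flat} this yields $|e(z)-e(z')|\geq(\frac12-3\eps)(a+b)-\frac b{10}\geq\frac13(a+b)$. So \eqref{eq:sep} holds in both cases.

Assertion (c) follows from \eqref{eq:ferry} and \eqref{eq:sep}. By \eqref{eq:sep}, the open balls in $w^\perp$ with centres $e(z)$ and radii $c\,\theta(z)$ are disjoint. They lie in a ball of radius $C$, which gives (b).
\end{proof}

For $j\geq1$, cut the set $\{2^{-j}\leq u\leq2^{1-j}\}$ by a grid of closed cubes of diameter $\eps2^{-j}$, and let $m_j$ be the number of nonempty \emph{pieces}. After dilation by $2^j$, each piece is a cell for the set $2^jA$. The cubes involved lie in $A_2\cap\{2^{-j-1}\leq u\leq2^{2-j}\}$, and therefore
\begin{equation}\label{eq:whitney}
\sum_{j\geq1}2^{-jd}m_j\leq C\lambda_d(A_2\setminus A).
\end{equation}

\section{The third derivative of the volume function}\label{s:third}

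We first write the second derivative of the area of level sets in terms of $2\times2$ minors of the Hessian. Let $v$ be smooth. On $\{\nabla v\neq0\}$ put
\[
Y:=\frac{\Delta v\,\nabla v-D^2v\,\nabla v}{|\nabla v|^3},\qquad\text{so that}\qquad\langle Y,\nabla v\rangle=\Div\frac{\nabla v}{|\nabla v|}.
\]
Let $\varphi$ be smooth, and suppose that $v^{-1}(\spt\varphi)$ is a compact subset of $\{\nabla v\neq0\}$. Two integrations by parts give
\begin{equation}\label{eq:ident}
\int\varphi''(v)\,|\nabla v|\,dx=-\int\varphi'(v)\,\langle Y,\nabla v\rangle\,dx=\int\varphi(v)\,\Div Y\,dx.
\end{equation}
At a given point, choose an orthonormal basis whose first vector is $\nabla v/|\nabla v|$. Direct differentiation shows that
\begin{equation}\label{eq:minors}
|\nabla v|^3\Div Y=\sum_{i\neq k}(v_{ii}v_{kk}-v_{ik}^2)-3\sum_{k\neq1}(v_{11}v_{kk}-v_{1k}^2).
\end{equation}
As is well known, integrals of Hessian minors are controlled by a one-sided bound on the Hessian, cf.\ \cite{Fu89}. We will use a localized form of this principle.

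\begin{proof}[Proof of Theorem~\ref{thm:third}]
By scaling we may assume $R=1$. The weight $r^2\chi_A(r)^2$ is positive and lower semicontinuous on $(0,1)\setminus\cv(A)$, and $\langle V_A''',\varphi\rangle=\int\varphi''(u)\,dx$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
\Big|\int\varphi''(u)\,dx\Big|\leq C\lambda_d(A_2\setminus A)
\end{equation}
for all $\varphi\in C_c^\infty((0,1)\setminus\cv(A))$ with $|\varphi(r)|\leq r^2\chi_A(r)^2$.

Fix such a function $\varphi$ and a compact neighbourhood $T\subset(0,1)\setminus\cv(A)$ of its support. On the compact set $\Xi:=u^{-1}(T)$, both $u$ and $\theta$ are bounded away from zero. Let $v$ be the mollification of $u$ at a small scale $\eta$, so that $v^{-1}(\spt\varphi)\subset\Xi$.

Let $\eta'>0$. By upper semicontinuity, each $x'\in\Xi$ is the centre of a ball of radius at most $\eta'$ on which $\nabla u$ stays within distance $\eta'$ of the convex set $\partial u(x')$. Finitely many of the concentric balls of half the radius cover $\Xi$. On these, $\nabla v$ has the same property once $\eta$ is small. Choosing first $\eta'$ and then $\eta$ small enough, we can thus assign to each $x\in\Xi$, in a measurable way, a point $x'\in\Xi$ with
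\[
|x-x'|\leq\eps\,u(x')\theta(x'),\qquad|\nabla v(x)|\geq\theta(x')/2,\qquad|\varphi(v(x))|\leq2u(x')^2\theta(x')^2.
\]
In particular, \eqref{eq:ident} applies.

We estimate the integral of $|\varphi(v)\Div Y|$ over those $x$ for which $x'$ lies in a given piece of $\{2^{-j}\leq u\leq2^{1-j}\}$. Only finitely many $j$ occur. Dilate by $2^j$, replacing $v$ by $2^jv(2^{-j}\cdot)$ and $\varphi$ by $4^j\varphi(2^{-j}\cdot)$. This multiplies the integral by $2^{jd}$ and turns the piece into a cell. Assign to $x'$ a point $z\in Z$ by Lemma~\ref{lem:pack}(a), and let $G_z$ be the set of points $x$ which lead to $z$. Write $\theta=\theta(z)$. Then $G_z$ lies in the closed ball $B_z$ with centre $z$ and radius $\min\{3\theta,1/10\}$, and
\begin{equation}\label{eq:Gz}
|\nabla v|\geq\theta/4,\qquad|\varphi(v)|\leq32\,\theta^2\qquad\text{on }G_z.
\end{equation}

By \eqref{eq:semi}, the matrix $H:=3I-D^2v$ satisfies $H\geq I$ on $B_z$ if $\eta$ is small. In any orthonormal basis, each principal $2\times2$ minor of $D^2v$ is therefore bounded in absolute value by $16$ times the corresponding minor of $H$. The sum $\sigma_2(H)$ of the latter minors does not depend on the basis. Hence \eqref{eq:minors} gives
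\begin{equation}\label{eq:divY}
|\Div Y|\leq C|\nabla v|^{-3}\sigma_2(H).
\end{equation}
Now $H$ is the derivative of the map $x\mapsto3(x-z)-\nabla v(x)$. Consider a section of $B_z$ parallel to the $(i,k)$ coordinate plane. Since $H$ is positive definite, the $i$-th and $k$-th components of this map define an injection of the section into $\R^2$. It sends the points with $|\nabla v|\leq s$ into a disc of radius $9\theta+s$. By change of variables and Fubini's theorem,
\begin{equation}\label{eq:mass}
\int_{B_z\cap\{|\nabla v|\leq s\}}\sigma_2(H)\,dx\leq Cs^2\theta^{d-2},\qquad s\geq\theta/4.
\end{equation}
Splitting $G_z$ according to the dyadic size of $|\nabla v|$, we obtain from \eqref{eq:Gz}--\eqref{eq:mass}
\[
\int_{G_z}|\varphi(v)\Div Y|\,dx\leq C\theta^2\sum_{i\geq0}(2^i\theta)^{-3}(2^i\theta)^2\theta^{d-2}\leq C\theta(z)^{n}.
\]
By Lemma~\ref{lem:pack}(b), each piece thus contributes at most $C2^{-jd}$ in the original scale. By \eqref{eq:whitney}, the integrals in \eqref{eq:ident} are bounded in absolute value by $C\lambda_d(A_2\setminus A)$. As $\eta\to0$, we have $v\to u$ uniformly and $|\nabla v|\to1$ boundedly almost everywhere on $\Xi$. This proves \eqref{eq:goal}.
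\end{proof}

\begin{rem}
The exponent of $\chi_A$ in \eqref{eq:third} cannot be lowered, already for $d=2$. Let $A=\{0,\frac1m,\dots,1\}\times\{-1,1\}$ with $m$ large. For $1<r^2<1+\frac1{4m^2}$, the parallel sets of the two rows overlap in $m+1$ disjoint lenses. On the interval where $\frac1{32}\leq m^2(r-1)\leq\frac1{16}$, the function $\chi_A(r)=\sqrt{1-r^{-2}}$ is of order $1/m$, and $|V_A'''|$ is of order $m(r-1)^{-3/2}$. So the integral of $\chi_A^q|V_A'''|$ over this interval is of order $m^{2-q}$.
\end{rem}

\section{Thin sets and the necessity of the conditions}\label{s:nec}

\begin{lem}\label{lem:thin}
\begin{enumerate}[\rm (a)]
\item We have $\gamma_n(F_1\cup\dots\cup F_k)^n\leq\sum_i\gamma_n(F_i)^n$, and $1\leq\gamma_n(F)\leq4$ if $F$ is a singleton. Hence $d$-thinness is preserved under finite unions and under adding the points $0$ and $2^{-j}$, $j\geq0$.
\item If $d\geq4$, every compact set $K\subset[0,1]$ is $d$-thin.
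\item If $d\leq3$, every $d$-thin set is a Lebesgue null set.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Split $\nu$ into measures on the sets $F_i$, with masses $q_i$. Since $t\mapsto t^{1-1/n}$ is subadditive, the sum in \eqref{eq:gamma} is at most $\sum_iq_i^{1-1/n}\gamma_n(F_i)$, and H\"older's inequality applies. For a singleton the sum equals $\sum_{m\geq0}2^{-m/2}$.

(b) By H\"older's inequality, the intervals of length $2^{-m}$ contribute at most $2^{-m/2}2^{m/n}$ to \eqref{eq:gamma}. This is summable for $n\geq3$.

(c) If $\lambda_1(F)>0$, let $\nu$ be the normalized Lebesgue measure on $F$. For $n\leq2$ we have $|I|^{1/2}\nu(I)^{1-1/n}\geq\lambda_1(F)^{1/2}\nu(I)$, and so $\gamma_n(F)=\infty$.
\end{proof}

\begin{ex}\label{ex:thin}
Let $k_m$ be the number of intervals in $\cD$ of length $2^{-m}$ which meet $F\neq\emptyset$. Then $\gamma_1(F)=\sum_mk_m2^{-m/2}$. If $F$ is a null set with gap lengths $\ell_i$, then $k_m$ is comparable to $1+\sum_i\min\{1,2^m\ell_i\}$, so $\gamma_1(F)$ is comparable to $1+\sum_i\ell_i^{1/2}$. Thus $K$ is $2$-thin if and only if $\lambda_1(K)=0$ and $\sum_j2^{-3j/2}G_{1/2}(K\cap[2^{-j},2^{1-j}])<\infty$, where $G_{1/2}$ is the sum of the square roots of the gap lengths. This is the condition used in \cite{RW25}.

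For $n=2$, the Cauchy--Schwarz inequality gives $\gamma_2(F)\leq\sum_m(k_m2^{-m})^{1/2}$. Consequently, sets of upper Minkowski dimension less than $1$ are $3$-thin. Equality holds if $F$ consists of the numbers whose binary digits vanish at a prescribed infinite set of positions. If these positions are chosen so that $k_m$ is comparable to $2^mm^{-a}$, then the null set $\frac12F$ is $3$-thin exactly when $a>2$.
\end{ex}

For nonempty compact $F\subset[1,2]$, let $\cT$ be the tree of those $I\in\cD$ which meet $F$. Its root is $I_0:=[1,2]$. From now on $I,J$ denote members of $\cT$, children are taken in $\cT$, and $s_I:=|I|^{1/2}$.

\begin{lem}\label{lem:holder}
Let $E\subset\R^n$ be compact with $\diam E\leq1$, and let $\phi:E\to[1,2]$ satisfy $|\phi(e)-\phi(e')|\leq L|e-e'|^2$. Then $\gamma_n(\phi(E))$ is bounded by a constant depending only on $n$ and $L$.
\end{lem}

\begin{proof}
After a dilation we may assume that $|\phi(e)-\phi(e')|\leq|e-e'|^2$ and $\diam E\leq\sqrt L$. Let $F:=\phi(E)$, $\rho:=\dist(\cdot,E)$ and $h(y):=\min_{e\in E}(\phi(e)+4|y-e|^2)$. If the minimum is attained at $e'$, then for all $e\in E$
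\[
\phi(e)+4|y-e|^2\geq h(y)\geq\phi(e)-2|y-e|^2+2|y-e'|^2.
\]
Hence $|h(y)-\phi(e)|\leq4|y-e|^2$ and $|y-e'|\leq\sqrt3\rho(y)$. The latter implies $|\nabla h|\leq14\rho$ almost everywhere. For $I\in\cT$ put
\[
q_I:=\frac{\dist(h,I)+\rho^2}{|I|},\qquad W_I:=\{q_I\leq1\},\qquad W_I^*:=\{q_I\leq2\},
\]
\[
a_I:=\frac1{s_I}\int_{W_I^*}\rho\,dy,\qquad\Lambda_I:=\sum_{J\subset I}a_J.
\]
If $J\subsetneq I$, then $W_J^*\subset W_I$. A point $y$ lies in at most six sets $W_J^*$ of each generation, and only in those with $\rho(y)\leq\sqrt2s_J$. Summing a geometric series, we get
\begin{equation}\label{eq:sub}
\Lambda_I-a_I\leq C\lambda_n(W_I).
\end{equation}
In particular, $\Lambda_{I_0}$ is bounded in terms of $n$ and $L$.

The function $\psi:=\min\{1,(2-q_I)_+\}$ equals $1$ on $W_I$, vanishes outside $W_I^*$, and satisfies $|\nabla\psi|\leq16\rho/|I|$. The Sobolev inequality $\|\psi\|_{n/(n-1)}\leq C\|\nabla\psi\|_1$, valid also for $n=1$, gives
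\begin{equation}\label{eq:sob}
s_I\lambda_n(W_I)^{1-1/n}\leq Ca_I.
\end{equation}
The set $W_I$ contains the ball of radius $s_I/3$ about any $e\in\phi^{-1}(I)$. So \eqref{eq:sob} implies $s_I^n\leq Ca_I$, and hence $s_Ia_I^{1-1/n}\leq Ca_I$. Combining this with \eqref{eq:sub} and \eqref{eq:sob}, we obtain $s_I\Lambda_I^{1-1/n}\leq Ca_I$. By concavity,
\[
\Lambda_I^{1/n}-(\Lambda_I-a_I)^{1/n}\geq\frac{a_I}{n\Lambda_I^{1-1/n}}\geq c\,s_I.
\]
Let $\nu$ be a probability measure on $F$. Since $\Lambda_I-a_I$ is the sum of $\Lambda_J$ over the children $J$ of $I$, H\"older's inequality yields
\[
c\,s_I\nu(I)^{1-1/n}\leq\nu(I)^{1-1/n}\Lambda_I^{1/n}-\sum_{J\text{ child of }I}\nu(J)^{1-1/n}\Lambda_J^{1/n}.
\]
The sum over $I$ telescopes, and we conclude that $c\,\gamma_n(F)\leq\Lambda_{I_0}^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm (i)$\Rightarrow$(ii)}]
By Lemma~\ref{lem:thin}(a), the functions satisfying (ii) form a vector space. So it suffices to treat $f=V_A$. For any function of the form \eqref{eq:kneser} we have $|f''|\leq nr^{n-1}\alpha\,dr+r^n|d\alpha|$, and Fubini's theorem gives
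\begin{equation}\label{eq:second}
\int_{(0,1)}r\,|f''|(dr)\leq(n+d)\int_0^1r^n\alpha(r)\,dr<\infty.
\end{equation}
For each piece from Section~\ref{s:crit}, take the set $Z$ of Lemma~\ref{lem:pack} and return to the original scale. Let $K$ be the union of all the sets $\overline{u(Z)}$ with the points $0$ and $2^{-j}$, $j\geq0$. This set is compact. By Lemmas~\ref{lem:pack}(c), \ref{lem:holder} and \ref{lem:thin}(a) we have $\gamma_n(K_j)^n\leq C(1+m_j)$, so $K$ is $d$-thin by \eqref{eq:whitney}.

Given $r\in(0,1)$, apply Lemma~\ref{lem:pack}(a) and \eqref{eq:ferry} to a point $x$ with $u(x)=r$ and $\theta(x)=\chi_A(r)$. This gives $\dist(r,K)\leq Cr\chi_A(r)^2$. In particular, $K$ contains all critical values in $(0,1)$, and (ii) follows from Theorem~\ref{thm:third}.
\end{proof}

\section{Value distributions of semiconcave functions}\label{s:semi}

A function $h:\R^n\to\R$ is \emph{$L$-semiconcave} if $h(y)-L|y|^2/2$ is concave. This is a local property, and it is preserved under minima and pointwise limits. For a Borel set $Q\subset\R^n$, we denote by $[h,Q]$ the image under $h$ of the Lebesgue measure on $Q$. We write $\|\cdot\|$ for the total variation norm of a measure and $\Var$ for the variation of a function.

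\begin{prop}\label{prop:rep}
Let $F\subset[1,2]$ be compact with $1,2\in F$. Let $\sigma$ be a signed measure on $[1,2]$ whose restriction to $[1,2]\setminus F$ has a density $g$ of locally bounded variation. Assume that
\[
M:=\gamma_n(F)^n+\|\sigma\|+\int_{[1,2]\setminus F}\dist(r,F)\,|g'|(dr)<\infty.
\]
Then $\sigma$ is a sum of at most five terms $\pm[h,Q]$, where $h:\R^n\to[1,2]$ is $L$-semiconcave and $Q$ is a cube with $\lambda_n(Q)\leq CM$. Here $L$ depends only on $n$.
\end{prop}

We first realize measures on $F$ up to an error, and then remove the error exactly. In the following two lemmas, $F$ is as above and $M$ is any number with $M\geq\gamma_n(F)^n$; note that $M\geq1$.

The errors will be sums of blocks. A \emph{block} on an interval $[t,t+2\ell]\subset[1,2]$, at least one of whose endpoints lies in $F$, is the image under $r\mapsto t+\ell r$ of a signed measure
\begin{equation}\label{eq:block}
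\tau=g\,dr+b_0\delta_0+b_2\delta_2\qquad\text{with }\tau(\R)=0,
\end{equation}
where $g:\R\to\R$ has bounded variation and vanishes outside $[1,2]$. Its \emph{size} is $\ell^{n/2}+\Var g+|b_2|$. A series of blocks of finite total size converges in total variation.

For $I\in\cT$ let $t_I:=\min(F\cap I)$, and let $\hat J$ be the parent of $J\neq I_0$.

\begin{lem}\label{lem:boxes}
Let $\mu_0$ be a measure on $F$ and let $w_I\geq0$, $I\in\cT$, satisfy $\|\mu_0\|+\sum_Iw_I\leq M$. Then there are numbers $a_I\geq\max\{w_I,s_I^n\}$ with $\sum_Ia_I\leq CM$ and the following property. For each measure $0\leq\mu\leq\mu_0$ there are a $C$-semiconcave function $h:\R^n\to[1,2]$, a cube $Q$ with $\lambda_n(Q)\leq CM$ and a compact set $E\subset Q$ such that:
\begin{enumerate}[\rm (a)]
\item $[h,E]=\mu$, and $|h(e)-h(e')|\leq4|e-e'|^2$ for $e,e'\in E$;
\item $[h,Q]=\mu+\sum_Ia_I\delta_{t_I}+b\,\delta_1+\beta$, where $0\leq b\leq CM$ and $\beta$ is a series of blocks of total size at most $CM$;
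\item $Q$ contains, for each $I$, at least $c\,a_I/s_I^n$ open balls of radius $s_I/20$ on which $h=t_I$, and all these balls are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the numbers $a_I$.} Choose positive numbers $a^0_I\geq w_I$ with $\|\mu_0\|+\sum_Ia^0_I\leq2M$, and define
\[
\Lambda^k_I:=\mu_0(I)+\sum_{J\subset I}a^k_J,\qquad a^{k+1}_I:=a^0_I+s_I(\Lambda^k_I)^{1-1/n}.
\]
These numbers are nondecreasing in $k$. The measure $\mu_0+\sum_Ja^k_J\delta_{t_J}$ on $F$ has total mass $\Lambda^k_{I_0}$ and gives mass at least $\Lambda^k_I$ to $I$. Hence
\[
\Lambda^k_{I_0}\leq\Lambda^{k+1}_{I_0}\leq2M+\gamma_n(F)(\Lambda^k_{I_0})^{1-1/n},
\]
which shows that $\Lambda^k_{I_0}\leq CM$ for all $k$. Let $a_I:=\lim_ka^k_I$. For $0\leq\mu\leq\mu_0$ we then have
\begin{equation}\label{eq:super}
a_I\geq s_I\Lambda_I^{1-1/n},\qquad\text{where }\Lambda_I:=\mu(I)+\sum_{J\subset I}a_J.
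\end{equation}
Since $\Lambda_I\geq a_I>0$, this implies $a_I\geq s_I^n$.

\emph{Step 2: nested boxes.} We define closed boxes $R_I\subset\R^n$ of volume $\Lambda_I$, starting with a cube $R_{I_0}$. Cut $R_I$ perpendicularly to a longest edge into three consecutive boxes. The middle one is a slab $T_I$ of volume $a_I$. The outer ones are the boxes $R_J$ of the children $J$ of $I$; one of them is absent if $I$ has only one child. The longest edge has length at least $\Lambda_I^{1/n}$, so $T_I$ has thickness at least $s_I$ by \eqref{eq:super}. Put
\[
P_I:=\{\dist(\cdot,R_I)\leq s_I/4\},\qquad P_I^*:=\{\dist(\cdot,R_I)\leq s_I/3\}.
\]
If $J$ is a child of $I$, then $s_J/3<s_I/4$. Hence $P_J^*$ lies in the interior of $P_I$, and the sets $P_J^*$ of two children are at least $s_I/2$ apart. We claim that
\begin{equation}\label{eq:collars}
\sum_J\lambda_n(P_J^*\setminus R_J)\leq CM.
\end{equation}
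Indeed, consider one generation, with $s_J=s$. The sets $P_J^*\setminus R_J$ are disjoint. Each of their points lies either outside $R_{I_0}$ and within $s/3$ of it, or in the slab $T_I$ of an ancestor $I$ of $J$ and within $s/3$ of one of its two cutting hyperplanes. Their total volume is thus at most $CMs+\sum_{I:\,s_I>s}a_Is/s_I$. Summation over the generations gives \eqref{eq:collars}.

\emph{Step 3: the function $h$.} With $\omega(x):=\min\{1,(4-12x)_+^2\}$, let
\[
h(y):=1+\sum_{J\neq I_0}(t_J-t_{\hat J})\,\omega\big(\dist(y,R_J)/s_J\big).
\]
We have $0\leq t_J-t_{\hat J}\leq2s_J^2$, the function $\omega$ is nonincreasing and $288$-semiconcave, and $\dist(\cdot,R_J)$ is convex and $1$-Lipschitz. So each summand is $C$-semiconcave. It is locally constant outside the closure of the collar $P_J^*\setminus P_J$, and these closures are pairwise disjoint. Hence the partial sums, and therefore $h$, are $C$-semiconcave.

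Note that $h(P_I)\subset\overline I$, that $h=1=t_{I_0}$ outside $P_{I_0}$, and that $h=t_I$ on the \emph{plateau} $P_I\setminus\bigcup_JP_J^*$, where $J$ runs through the children of $I$. Let $Q\supset P_{I_0}$ be a cube of volume at most $CM$, and let
\[
E:=\bigcap_{m\geq0}\ \bigcup_{|I|=2^{-m}}P_I.
\]
By \eqref{eq:collars} and the summability of $(a_I)$, we have $\lambda_n(E\cap P_I)=\mu(I)$ for all $I$. Since $h(P_I)\subset\overline I$, the measures $[h,E]$ and $\mu$ give the same integral to each continuous function. If two points of $E$ lie in the sets $P_J$ of different children of $I$, then their distance is at least $s_I/2$, and their values differ by at most $s_I^2$. If this happens for no $I$, their values agree. This proves (a).

The points of $T_I$ at distance at least $s_I/3$ from both cutting hyperplanes form a set of volume at least $a_I/3$. Its $s_I/20$-neighbourhood lies in the plateau of $I$. A maximal $s_I/10$-separated subset of it provides the centres required in (c).

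\emph{Step 4: proof of {\rm (b)}.} Let $p_J:=\lambda_n(P_J\setminus R_J)$ and $\tau_J:=[h,P_J^*\setminus P_J]$. The plateau of $I$ and the collars of its children $J$ together have volume $a_I+p_I-\sum_Jp_J$. Therefore the formula in (b) holds with $b=\lambda_n(Q)-\Lambda_{I_0}$ and
\[
\beta=\sum_{J\neq I_0}p_J\big(\delta_{t_J}-\delta_{t_{\hat J}}\big)+\sum_{J\neq I_0}\big(\tau_J-\|\tau_J\|\delta_{t_{\hat J}}\big).
\]
Fix $J$ and put $\Delta:=t_J-t_{\hat J}$. If $\Delta=0$, both terms with index $J$ vanish. Otherwise the first is a block of size at most $s_J^n+p_J$.

By Steiner's formula for $R_J$, the measure $\tau_J$ is the image under $x\mapsto t_{\hat J}+\Delta x$ of a measure on $(0,1)$ with density $x^{-1/2}\Pi(\sqrt x)$. Here $\Pi$ is a polynomial of degree less than $n$ which is nonnegative on $[0,1]$. By equivalence of norms, $|\Pi|+|\Pi'|\leq C\|\tau_J\|$ on $[0,1]$. For $i\geq1$, take the part of $\tau_J$ coming from $[2^{-i},2^{1-i}]$ and subtract an equal point mass at $t_{\hat J}$. This is a block with $\ell=2^{-i}\Delta$, of size at most $C2^{-i/2}(s_J^n+\|\tau_J\|)$. Now (b) follows from \eqref{eq:collars} and $s_J^n\leq a_J$.
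\end{proof}

\begin{lem}\label{lem:blocks}
Every series of blocks of total size at most $M$ equals $[h^+,Q]-[h^-,Q]$ for some $C$-semiconcave functions $h^\pm:\R^n\to[1,2]$ and a cube $Q$ with $\lambda_n(Q)\leq CM$.
\end{lem}

\begin{proof}
We begin with a single measure $\tau$ as in \eqref{eq:block}, with $\Var g+|b_2|\leq1$. On $(0,2)$ write $g=g^+-g^-$ with nondecreasing functions $0\leq g^\pm\leq1$. Let $b_2^\pm$ be the positive and negative parts of $b_2$, and put $G^\pm(r):=\frac1{2\sqrt r}+g^\pm(r)$. Let $k^\pm:\R^n\to[0,2]$ be the continuous, radially nonincreasing function with
\[
\lambda_n(\{k^\pm>r\})=1+b_2^\pm+\int_r^2G^\pm(x)\,dx,\qquad0\leq r<2.
\]
Both functions vanish outside a ball $B(0,\rho_0)$ with $\rho_0$ depending only on $n$. We have
\begin{equation}\label{eq:gadget}
[k^+,B(0,\rho_0)]-[k^-,B(0,\rho_0)]=\tau,
\end{equation}
because the two sides agree on $(0,2]$ and have total mass zero.

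We check that $k=k^\pm$ is $C$-semiconcave. Write $k(y)=\xi(\kappa_n|y|^n)$, where $\kappa_n$ is the volume of the unit ball. The function $\xi$ equals $2$ on $[0,1+b_2^\pm]$, then solves $\xi'=-1/G^\pm(\xi)$, and finally equals $0$. The first transition is a concave corner, and at the second one $\xi'$ tends to zero. In between, $|\xi'|\leq2\sqrt2$. If $g^\pm$ is smooth, then also
\[
\xi''=-\frac{(G^\pm)'(\xi)}{G^\pm(\xi)^3}\leq\tfrac14\xi^{-3/2}\cdot8\xi^{3/2}=2.
\]
For general $g^\pm$, the bound $\xi''\leq2$ follows by approximation, in the sense of distributions. Since $k$ is constant near the origin and outside $B(0,\rho_0)$, it is $C$-semiconcave.

Now consider the given series. Assign each block, on $[t,t+2\ell]$ say, to an interval $I\in\cT$ with $\ell\leq|I|<2\ell$ which contains an endpoint of $[t,t+2\ell]$. Then $|t-t_I|\leq3s_I^2$, and the size of the block is at least $cs_I^n$. Let $w_I$ be $\Theta$ times the total size of the blocks assigned to $I$, with a constant $\Theta\geq1$ chosen below. Apply Lemma~\ref{lem:boxes} with $\mu_0=0$ and with $\Theta M$ in place of $M$, obtaining $h$ and $Q$.

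Fix a smooth function $\psi:\R^n\to[0,1]$ with $\psi=1$ on $B(0,\rho_0)$ and support in $B(0,2\rho_0)$. Put $\rho_I:=s_I/(60\rho_0)$. A block of size $\varsigma$ assigned to $I$ is the sum of $\lceil\varsigma/\rho_I^n\rceil\leq C\varsigma/s_I^n$ equal parts. Each part is the image under $r\mapsto t+\ell r$ of $\rho_I^n\tau$, with $\tau$ as at the beginning of the proof. If $\Theta=\Theta(n)$ is large enough, Lemma~\ref{lem:boxes}(c) provides a separate ball $B(y_0,s_I/20)$ for each part. On this ball define
\[
h^\pm(y):=t_I+(t-t_I)\,\psi\Big(\frac{y-y_0}{\rho_I}\Big)+\ell\,k^\pm\Big(\frac{y-y_0}{\rho_I}\Big),
\]
and let $h^\pm:=h$ outside the balls used. The values stay in $[1,2]$. Each modification is $C$-semiconcave and has compact support in its own ball, on which $h$ is constant. So $h^\pm$ are $C$-semiconcave. By \eqref{eq:gadget}, each ball contributes exactly its part to $[h^+,Q]-[h^-,Q]$.
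\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Cut each gap $(t,t')$ of $F$ into the intervals $[t+\ell,t+2\ell]$ and $[t'-2\ell,t'-\ell]$, where $\ell=2^{-i}(t'-t)$, $i\geq2$. From the restriction of $\sigma$ to such an interval $W$, subtract $\sigma(W)\delta_t$ or $\sigma(W)\delta_{t'}$, respectively. The result is a block on $[t,t+2\ell]$ or on $[t'-4\ell,t']$, of size at most
\[
C\Big(\ell^{n/2}+|\sigma|(W)+\int_W\dist(r,F)\,|g'|(dr)\Big).
\]
Associate with the gap the interval $I\in\cT$ such that $t\in I$ and $(t'-t)/2<|I|\leq t'-t$. This map is injective, and $\sum_Is_I^n\leq CM$ by Lemma~\ref{lem:boxes}. Hence the blocks have total size at most $CM$. The difference of $\sigma$ and their sum is a signed measure $\mu$ on $F$ with $\|\mu\|\leq M$.

Apply Lemma~\ref{lem:boxes} with $\mu_0=|\mu|$ and $w_I=0$ to the positive and the negative part of $\mu$, and subtract the two formulas in (b). The terms $\sum_Ia_I\delta_{t_I}$ cancel, and we obtain
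\[
\sigma=[h_1,Q_1]-[h_2,Q_2]+b\,\delta_1+\beta,
\]
where $|b|\leq CM$ and $\beta$ is a series of blocks of total size at most $CM$. The term $b\,\delta_1$ is represented by the constant function $1$ on a cube of volume $|b|$. The term $\beta$ is represented by Lemma~\ref{lem:blocks}, applied with $CM$ in place of $M$.
\end{proof}

\section{Proof of the main result}\label{s:main}

For a bounded open set $\Omega\subset\R^d$ let
\[
U_\Omega(r):=\lambda_d\big(\{x:\dist(x,\R^d\setminus\Omega)>r\}\big),\qquad r>0.
\]
Level sets of a distance function at positive levels are null sets, so $U_\Omega$ is continuous. As in the planar construction of \cite{RW25}, we use unions of balls centred on a hyperplane. For $h:\R^n\to\R$, let $\Omega(h)$ be the union of the open balls with centres $(y,0)$ and radii $h(y)$, where $h(y)>0$.

\begin{lem}\label{lem:formula}
Let $h:\R^n\to(-\infty,4]$ be $\frac12$-Lipschitz and $\frac18$-semiconcave, with $h(y)\to-\infty$ as $|y|\to\infty$. If $h$ is smooth, then, with $p:=\nabla h(y)$ and $q:=\sqrt{1-|p|^2}$,
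\begin{equation}\label{eq:formula}
U_{\Omega(h)}(r)=2\int_{\R^n}\int_0^{(h(y)-r)_+}q\,\det\big(I-t(I-pp^T)^{-1}D^2h(y)\big)\,dt\,dy.
\end{equation}
In general, $U_{\Omega(h)}$ is the bounded pointwise limit of the corresponding functions for the mollifications of $h$.
\end{lem}

\begin{proof}
The function $w(x):=\max_y(h(y)-|x-(y,0)|)$ is $1$-Lipschitz, and $\Omega(h)=\{w>0\}$. Let $h$ be smooth and put $\Psi(y,t):=(y-tp,tq)$. For $0\leq t\leq4$ and $0\neq b\in\R^n$ we have
\begin{align*}
\big(h(y+b)-h(y)+t\big)^2&\leq t^2+2t\langle p,b\rangle+\tfrac t8|b|^2+\tfrac14|b|^2\\
&<t^2+2t\langle p,b\rangle+|b|^2=|\Psi(y,t)-(y+b,0)|^2.
\end{align*}
Hence $w(\Psi(y,t))=h(y)-t$, and $y$ is the only maximizer. Conversely, if $x_d>0$ and $y$ is a maximizer for $x$, then the first order condition says that $x=\Psi(y,|x-(y,0)|)$. So, for $r\geq0$, the map $\Psi$ is a bijection from $\{0<t<h(y)-r\}$ onto $\{w>r,\ x_d>0\}$.

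Following the ray up to $t=h(y)$, and using symmetry, we see that each $x\in\Omega(h)$ is at distance $w(x)$ from a zero of $w$. Therefore $\dist(\cdot,\R^d\setminus\Omega(h))=w_+$. A Schur complement computation shows that the Jacobian of $\Psi$ is the integrand in \eqref{eq:formula}. It is positive, since $4\cdot\frac43\cdot\frac18<1$. This proves \eqref{eq:formula}.

For general $h$, the mollifications satisfy the same assumptions, and their functions $w$ converge uniformly. The existence of a zero of $w$ at distance $w(x)$ from $x$ passes to the limit. Hence again $\dist(\cdot,\R^d\setminus\Omega(h))=w_+$, and the last assertion follows.
\end{proof}

\begin{lem}\label{lem:BV}
Let $g:(0,\infty)\to\R$ vanish on $[4,\infty)$ and satisfy $\Var g\leq1$. Then $g=U_{\Omega_1}''-U_{\Omega_2}''$ for some open sets $\Omega_1,\Omega_2\subset\R^d$ of diameter at most $C$.
\end{lem}

\begin{proof}
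Let first $d=2$. Since $h''/q=(\arcsin h')'$, an integration by parts turns \eqref{eq:formula} into
\[
U_{\Omega(h)}(r)=2\int(h-r)_+\,\zeta(h')\,dy,\qquad\zeta(b):=\sqrt{1-b^2}+b\arcsin b.
\]
This identity extends to nonsmooth $h$ by Lemma~\ref{lem:formula}. On $(0,4)$, the function $g$ is a difference of two nondecreasing functions with values in $[10,20]$. Let $G$ be one of them. On $(0,\frac12]$ the function $4\zeta(b)/b$ decreases from $\infty$ to a value below $10$. So there is a nonincreasing function $b:(0,4)\to[c,\frac12]$ with $4\zeta(b(r))/b(r)=G(r)$. Extend it by $b(0+)$ to $(-\infty,0]$ and define $h$ by
\[
|y|=\int_{h(y)}^4\frac{dr}{b(r)}.
\]
Then $h$ is concave with $|h'|=b(h)$ almost everywhere, and substitution gives $U_{\Omega(h)}(r)=\int_0^4(t-r)_+G(t)\,dt$. This settles the planar case.

Now let $\Omega\subset B(0,R)\subset\R^k$ be symmetric in the last coordinate, with $R\geq1$. The set
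\[
\Omega':=\{(x',z)\in\R^{k-1}\times\R^2:(x',|z|-R)\in\Omega\}
\]
has the same symmetry. Its inner parallel sets arise by rotating those of $\Omega$, so $U_{\Omega'}=2\pi R\,U_\Omega$ by Pappus' theorem. After $d-2$ such steps with fixed radii, we obtain $C_0g$ in place of $g$, with a constant $C_0\geq1$. It remains to apply this to $g/C_0$.
\end{proof}

\begin{lem}\label{lem:channel}
For each $L\geq1$ there are constants $c_L,C_L\geq1$, depending only on $d$ and $L$, with the following property. Let $h:\R^n\to[1,3]$ be $L$-semiconcave and let $Q$ be a cube. Then there are at most $C_L(1+\lambda_n(Q))$ open sets $\Omega_i\subset\R^d$ of diameter at most $C$ such that
\[
\sum_iU_{\Omega_i}''=c_L\,[h,Q]+g\,dr,
\]
where $g$ vanishes on $[4,\infty)$ and $\Var g\leq C_L(1+\lambda_n(Q))$.
\end{lem}

\begin{proof}
If $p$ is a supergradient of $h$ at $y$, then $h(y-p/L)\leq h(y)-|p|^2/(2L)$. So $h$ is $2\sqrt L$-Lipschitz. Dilate $\R^n$ by $40\sqrt L$, put $c_L:=2(40\sqrt L)^n$, and subdivide the cube. It then suffices to treat a $\frac1{20}$-Lipschitz, $\frac18$-semiconcave function $h$ and a cube $Q$ of side at most $1$, and to find one set $\Omega$ for which $U_\Omega''-2[h,Q]$ is a function of variation at most $C$.

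Take $\Omega:=\Omega(k)$ with $k:=h-\frac14\dist(\cdot,Q)$. The function $k$ satisfies the assumptions of Lemma~\ref{lem:formula}, and $\{k>-1\}$ lies in a ball $B$ of radius $C$. Almost everywhere, $|\nabla k|\leq\frac1{20}$ on $Q$ and $|\nabla k|\geq\frac15$ outside $Q$. Fix a smooth function $\psi$ with $\psi(p)=1$ for $|p|\leq\frac1{20}$ and $\psi(p)=0$ for $|p|\geq\frac15$. On $\{|p|\leq\frac12\}$ we can write
\[
\sqrt{1-|p|^2}-\psi(p)=\langle p,\Phi(p)\rangle
\]
with a smooth map $\Phi$, because the left side vanishes at $0$.

Let $\tilde k$ be a mollification of $k$, and let $\varphi\in C_c^\infty(0,\infty)$, extended by zero. Expand the determinant in \eqref{eq:formula} in powers of $t$. The coefficients are combinations of minors of $D^2\tilde k$ with bounded weights. For $i\geq1$ and $x\leq3$ we have $|\int(x-r)_+^{i+1}\varphi'''(r)\,dr|\leq C\|\varphi\|_\infty$. The constant term of the determinant contributes to $\int U_{\Omega(\tilde k)}\varphi'''\,dr$ the amount
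\[
2\int\sqrt{1-|\nabla\tilde k|^2}\,\varphi'(\tilde k)\,dy=2\int\psi(\nabla\tilde k)\varphi'(\tilde k)\,dy-2\int\varphi(\tilde k)\Div\big(\Phi(\nabla\tilde k)\big)\,dy.
\]
Each eigenvalue $x$ of $D^2\tilde k$ satisfies $\max\{1,|x|\}\leq2-x$. Hence all minors of $D^2\tilde k$ are bounded in absolute value by $\det(2I-D^2\tilde k)$. The integral of this determinant over $B$ is the volume of the image of $B$ under the injective map $y\mapsto2y-\nabla\tilde k(y)$, and so it is at most $C$. Altogether,
\[
\Big|\int U_{\Omega(\tilde k)}\varphi'''\,dr-2\int\psi(\nabla\tilde k)\varphi'(\tilde k)\,dy\Big|\leq C\|\varphi\|_\infty.
\]
As the mollification parameter tends to zero, $\psi(\nabla\tilde k)$ converges almost everywhere to the indicator function of $Q$. We obtain $|\langle U_\Omega''-2[h,Q],\varphi'\rangle|\leq C\|\varphi\|_\infty$, which is the required bound on the variation. Both terms vanish on $(3,\infty)$.
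\end{proof}

We assemble the holes as in \cite{RW25,RZ20}. Let $(\Omega_i)$ be countably many open sets with $\sum_i(\diam\Omega_i)^d<\infty$. Enclose them in cubes of finite total volume whose sides are powers of $2$. Placing these cubes in order of nonincreasing size, one can pack them into one large dyadic cube. After translations, the sets $\Omega_i$ are thus disjoint and lie in the interior of a closed ball $B_0$. For any subfamily, the compact set $A:=B_0\setminus\bigcup_i\Omega_i$ satisfies
\begin{equation}\label{eq:holes}
V_A=V_{B_0}-\sum_iU_{\Omega_i},
\end{equation}
where $V_{B_0}$ is a polynomial and the series converges uniformly.

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm (ii)$\Rightarrow$(i)}]
We may assume that $K$ contains all points $2^{-j}$, $j\geq0$. For $j\geq1$ let $f_j(r):=2^{jd}f(2^{-j}r)$, and let $\sigma_j$ be the restriction of $f_j''$ to $[1,2)$. Let $M_j$ be the number $M$ of Proposition~\ref{prop:rep} for $F=K_j$ and $\sigma=\sigma_j$. A change of scale shows that (ii) implies
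\begin{equation}\label{eq:sumM}
\sum_{j\geq1}2^{-jd}M_j<\infty.
\end{equation}
Let $L\geq1$ be the constant of Proposition~\ref{prop:rep}. Apply the proposition to $\sigma_j/c_L$, and then Lemma~\ref{lem:channel} to each of the resulting terms. The remaining error is a function of variation at most $CM_j$. We remove it by at most $CM_j$ applications of Lemma~\ref{lem:BV}. In this way $\sigma_j$ is written as a sum of at most $CM_j$ terms $\pm U_\Omega''$ with $\diam\Omega\leq C$.

Shrink these sets by the factor $2^{-j}$, and note that $U_{a\Omega}(r)=a^dU_\Omega(r/a)$. Taking all $j$ together, we obtain open sets $\Omega_i$ and signs such that $\sum_i\pm U_{\Omega_i}''=f''$ on $(0,1)$. By \eqref{eq:sumM}, $\sum_i(\diam\Omega_i)^d<\infty$.

So $f-\sum_i\pm U_{\Omega_i}$ is affine on $(0,1)$. Every affine function on $(0,1)$ has the form $\int(t-r)_+g(t)\,dt$ with a step function $g$ supported in $[1,3]$. By Lemma~\ref{lem:BV}, after adding finitely many sets we have $f=\sum_i\pm U_{\Omega_i}$ on $(0,1)$. Pack all sets into a ball $B_0$. Let $A$ be $B_0$ without the sets carrying a minus sign, and let $B$ be $B_0$ without those carrying a plus sign. Then $f=V_A-V_B$ on $(0,1)$ by \eqref{eq:holes}.
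\end{proof}

\section{Consequences for (non-)differentiability}\label{s:cons}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
(i) For $d\leq3$ the set $\cv(A)$ is a null set. This is known from \cite{Fe76,Fu85}, and it also follows from Section~\ref{s:nec}. By Theorem~\ref{thm:third}, $V_A''$ has locally bounded variation on the open set of regular values, so a representative of it is differentiable almost everywhere on this set. Its primitive $S_A=V_A'$ has a second order expansion at each such point.

(ii) By Lemma~\ref{lem:thin}(b) we may take $K=[0,1]$ in Theorem~\ref{thm:main}. The first assertion then follows from \eqref{eq:second}. For the second, choose $f=V_A-V_B$ with
\[
f''=-\sum_{m\geq1}2^{-3m/2}\sum_{0<k<2^m}\delta_{k2^{-m}}.
\]
By \eqref{eq:kneser}, $V_B'$ has only downward jumps. So the one-sided limits of $S_A$ at $k2^{-m}$ differ by at least $2^{-3m/2}$. If $S_A$ were twice differentiable at some $r\in(0,1)$, its jump at $t$ would be $o(|t-r|^2)$ as $t\to r$. This is impossible, since for each $m\geq2$ there is such a point $t=k2^{-m}$ with $0<|t-r|\leq2^{-m}$.
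\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
The conditions are necessary, because $V_A$ satisfies (ii) of Theorem~\ref{thm:main} and $V_A''$ is absolutely continuous on $(0,1)\setminus K$.

Conversely, let $K$ be the closure of $\spt\mu$ together with the points $0$ and $2^{-j}$, $j\geq0$. Let $\mu_j$ be $2^{jn}$ times the image under $r\mapsto2^jr$ of the restriction of $\mu$ to $[2^{-j},2^{1-j})$. The numbers $M_j:=\gamma_n(K_j)^n+\|\mu_j\|$ satisfy \eqref{eq:sumM}. Let $c_8$ be the constant of Lemma~\ref{lem:channel} for $L=8$. Apply Lemma~\ref{lem:boxes} to $F=K_j$ and the measure $\mu_j/c_8$, obtaining $h$ and $E$, and put
\[
\tilde h(y):=\min\Big\{3,\ \min_{e\in E}\big(h(e)+4|y-e|^2\big)\Big\}.
\]
This function is $8$-semiconcave, and it agrees with $h$ on $E$ by Lemma~\ref{lem:boxes}(a). Cover $E$ by at most $CM_j$ nonoverlapping cubes $Q_i$ of diameter $1/3$, each meeting $E$. On these cubes $\tilde h<3$. So at almost every $y\in Q_i\setminus E$ we have $\nabla\tilde h(y)=8(y-e)\neq0$, where $e$ is a minimizer. By the coarea formula, $[\tilde h,Q_i\setminus E]$ is absolutely continuous. Hence the singular part of $c_8\sum_i[\tilde h,Q_i]$ is $\mu_j$.

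Lemma~\ref{lem:channel} now provides at most $CM_j$ open sets $\Omega$ of diameter at most $C$ such that $\sum U_\Omega''$ has singular part $\mu_j$. Shrink them by $2^{-j}$, and remove the sets of all scales from a ball. The series in \eqref{eq:holes} is then locally finite on $(0,\infty)$, and the singular part of $V_A''$ is $-\mu$.

Finally, $N_A$ is the set of atoms of $V_A''$. So $\overline{N_A}$ is $d$-thin whenever $N_A\subset(0,1)$. If $N$ is countable and $\overline N$ is $d$-thin, we apply the above to a finite, purely atomic measure whose set of atoms is $N$.
\end{proof}

\end{document}
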